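\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MC}{\mathcal{M}}
\newcommand{\tMC}{\widetilde{\mathcal{M}}}
\newcommand{\tu}{\tilde{u}}
\newcommand{\tth}{\tilde{\theta}}
\newcommand{\MA}{Monge-Amp\`ere}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the Duchamp-Kalka theorem on Finsler \MA\ models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Duchamp and Kalka proved that a solution of the homogeneous \MA\ equation
which is regular on the normal blowup of its zero set induces a Finsler metric
on that set, that every real analytic Finsler metric occurs, and that in the
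analytic case the metric determines the solution. We give a short proof of
all three statements. It rests on one formula for the Levi form and on the
continuation of identities between differential forms from real to complex
time along the geodesic flow. The uniqueness statement is obtained on the
whole tube and without assuming analyticity.
\end{abstract}

\maketitle

\section{Introduction}

Let $\MC$ be a Stein manifold of dimension $n$ with complex structure $J$, and
put $d^c=i(\bar\partial-\partial)$, so that $d^cu=-du\circ J$. We are concerned
with the \emph{homogeneous \MA\ equation}
\begin{equation}\label{eq:MA}
 (dd^cu)^n=0,\qquad (dd^cu)^{n-1}\neq0 .
\end{equation}
Following \cite{DK}, a \emph{solution} is a continuous plurisubharmonic
function $u\ge0$ on $\MC$ with three properties: the sets $\{u\le c\}$ are
compact for $c<\sup u$; the \emph{singular set} $M=\{u=0\}$ is a smooth compact
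submanifold; and on $\MC\setminus M$ the function $u$ is smooth and satisfies
\eqref{eq:MA}. The kernel of $dd^cu$ is then tangent to a foliation of
$\MC\setminus M$ by Riemann surfaces, the \emph{\MA\ foliation} \cite{BK}. The
problem is to describe the structure that $u$ induces on $M$, and to recover
$u$ from it.

\subsection*{Previous work}
If $u^2$ is a smooth K\"ahler potential and $\dim M=n$, that structure is a
Riemannian metric. Patrizio and Wong \cite{PW} treated symmetric spaces. The
general case is due to Lempert and Sz\H{o}ke \cite{LS,Sz} and to Guillemin and
Stenzel \cite{GS}: the leaves cut out the geodesics of $M$, every compact real
analytic Riemannian manifold occurs, and the metric and the number $\sup u$
determine $(\MC,u)$. Hall and Kirwin \cite{HK} later rederived the existence
theory by continuing the geodesic flow to imaginary time.

Duchamp and Kalka \cite{DK} extended these results to Finsler metrics, and
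theirs is the only proof of the extension that we know. It bounds $\dim M$ by
the Andreotti-Frankel theorem. It identifies the metric and verifies convexity
by computing $d^cu$ and two Hessian matrices in special coordinates, and it
obtains uniqueness from the Cauchy-Kovalevskaya theorem. In related work,
Tomassini and Venturini study a pseudometric defined by less regular solutions
\cite{TV1}, and solve \eqref{eq:MA} near a real hypersurface whose Reeb orbits
are real analytic \cite{TV2}.

\subsection*{Results}
Let $\beta:\tMC\to\MC$ be the \emph{normal blowup} of $M$, obtained by
introducing polar coordinates normal to $M$ (see Section~\ref{sec:blowup}). A
solution is \emph{regular} if $\tu=\beta^*u$ and $\tth=\beta^*d^cu$ are smooth
up to the boundary $S$ of $\tMC$ and
\begin{equation}\label{eq:regular}
 d\tu\wedge\tth\wedge(d\tth)^{n-1}\neq0\quad\text{at every point of }\tMC .
\end{equation}
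This makes $u^2$ strictly plurisubharmonic off $M$, since the semipositive form
$dd^c(u^2/2)$ has $n$-th power $nu^{n-1}du\wedge d^cu\wedge(dd^cu)^{n-1}$. We
call $(\MC,M,u)$ a \emph{regular \MA\ model} for a Finsler metric $F$ on $M$ if
$u$ is a regular solution, $M$ is totally real of dimension $n$, and
\begin{equation}\label{eq:F}
 F(v)=\lim_{t\to0^+}\frac{u(c(t))}{t}
\end{equation}
for every $v\in TM$ and every smooth curve $c$ in $\MC$ with $c'(0)=Jv$.

\begin{theorem}\label{thm:main}
(a) If $u$ is a regular solution, then $(\MC,M,u)$ is a regular \MA\ model for
a Finsler metric $F$. Every leaf of the \MA\ foliation is parameterized
holomorphically by the strip $0<\Im\zeta<\sup u$. The parameterization extends
smoothly to the real axis, where it is a unit speed geodesic of $F$, and all
geodesics are obtained in this way.

(b) Every real analytic Finsler metric on a compact real analytic manifold has
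a regular \MA\ model, with $\tu$ real analytic.

(c) Let $(\MC_k,M_k,u_k)$ be regular \MA\ models for $F_k$, $k=1,2$. Then
$(M_1,F_1)$ and $(M_2,F_2)$ are isometric if and only if there is a
biholomorphism $\Phi$ from a neighborhood of $M_1$ onto a neighborhood of $M_2$
with $u_1=u_2\circ\Phi$. In fact every isometry extends to such a map
$\{u_1<R\}\to\{u_2<R\}$, where $R=\min(\sup u_1,\sup u_2)$.
\end{theorem}

This is the main theorem of \cite{DK}, except that part (c) is proved there
only for real analytic models and only near $M_1$.

Our proof has two ingredients. The first is the elementary formula
\eqref{eq:levi} for the Levi form. It shows that $M$ is totally real, that $F$
is convex, and that the function constructed in (b) is plurisubharmonic. The
second is Lemma~\ref{lem:continuation}, which continues identities between
forms to complex time. It yields the \MA\ equation in (b) and the holomorphy of
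$\Phi$ in (c).

Apart from calculus and basic function theory, we quote two results. A real
analytic manifold has a complexification \cite{WB}. A complex manifold is Stein
if and only if it carries a smooth strictly plurisubharmonic function whose
sublevel sets are all compact (\cite{Gr}; see \cite[Theorem 5.2.10]{Ho}).

Section~\ref{sec:blowup} computes the boundary behavior of the Levi form.
Section~\ref{sec:singular} describes the leaves and the singular set,
Section~\ref{sec:finsler} finishes the proof of (a), and
Section~\ref{sec:models} contains the proofs of (b) and (c).

\begin{remark}
Several ideas are borrowed. From \cite{DK} we keep the vector fields $X,Y$ of
Section~\ref{sec:singular} and the first paragraph of the proof of
Proposition~\ref{prop:real}. We also keep the definition of $u$ by complexified
geodesics, which goes back to \cite{LS,Sz}. Equation \eqref{eq:key} is the
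Finsler form of the relation in \cite{GS,LS} between the K\"ahler potential and
the canonical one-form. Proving such relations first for real time is the
method of \cite{HK}. The proof of (c) is a version, in terms of differential
forms, of the Jacobi field argument for uniqueness in \cite{LS}.
\end{remark}

\section{The Levi form on the normal blowup}\label{sec:blowup}

For a smooth function $f$ and a vector field $a$, the usual formula for the
exterior derivative of the one-form $d^cf=-df\circ J$ reads
\begin{equation}\label{eq:levi}
 dd^cf(a,Ja)=a^2f+(Ja)^2f+df\bigl(J[a,Ja]\bigr),
\end{equation}
where $a^2f=a(af)$. Plurisubharmonicity of $f$ means that the left side is
always nonnegative.

Choose real coordinates $(x,y)$ on $\MC$ in which $M=\{y=0\}$, and write
$y=\rho\omega$ with $|\omega|=1$. The blowup $\tMC$ is the manifold with
boundary on which $(x,\omega,\rho)$, $\rho\ge0$, serve as coordinates. Its
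boundary $S=\{\rho=0\}$ is the bundle of rays in the normal bundle
$Q=T\MC|_M/TM$. The map $\beta$ is proper, and it identifies $\tMC\setminus S$
with $\MC\setminus M$.

In this section we assume only that $\tu$ is a \emph{defining function} for
$S$: it is smooth on $\tMC$, positive off $S$, and zero on $S$, with $d\tu\ne0$
there. By Taylor's formula in $\rho$,
\[
 u=N(x,y)+\rho^2E(x,\omega,\rho),
\]
where $E$ is smooth, and $N$ is smooth and positive for $y\neq0$ and positively
homogeneous of degree one in $y$. If $c$ is a curve with $c(0)\in M$ and
$c'(0)=w$, then $u(c(t))/t$ tends, as $t\to0^+$, to the value of $N$ on the
$y$-component of $w$. So $N$ is intrinsically a function on $Q$, which we also
regard as a function on $T\MC|_M$. We identify $S$ with
$\{\xi\in Q: N(\xi)=1\}$, and write $N'_\xi$ and $N''_\xi$ for the first and
second derivatives of $N$ along the fiber.

\begin{lemma}\label{lem:limits}
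Let $\xi\in S$ and let $a$ be a smooth vector field on $\MC$ near $\beta(\xi)$.
As a point of $\MC\setminus M$ tends to $\xi$ in $\tMC$,
\begin{enumerate}
\item[(i)] $du\to N'_\xi$ in $T^*\MC$;
\item[(ii)] $u\,dd^cu(a,Ja)\to N''_\xi(a,a)+N''_\xi(Ja,Ja)$;
\item[(iii)] $dd^cu(a,Ja)\to N'_\xi(J[a,Ja])$, provided that $a$ and $Ja$ are
both tangent to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
The fields $\partial/\partial x^i$ and $\rho\,\partial/\partial y^j$ are smooth
on $\tMC$ and tangent to $S$. Hence the first derivatives of $\rho^2E$ with
respect to $(x,y)$ are $O(\rho)$, and its second derivatives are bounded. By
homogeneity, $N_x=O(\rho)$, the derivatives $N_{xx}$ and $N_{xy}$ are bounded,
and $N_y$ and $NN_{yy}$ depend only on $(x,\omega)$. This proves (i) and shows
that $u\,a^2u\to N''_\xi(a,a)$ for every $a$. Now (ii) follows from
\eqref{eq:levi}.

If $a$ is tangent to $M$, its $y$-components vanish on $M$, so it lifts to a
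smooth field on $\tMC$ tangent to $S$. Then $a^2\tu$ is smooth and vanishes on
$S$. Applying this to $a$ and $Ja$, we get (iii) from \eqref{eq:levi} and (i).
\end{proof}

\section{The leaves and the singular set}\label{sec:singular}

Let $u$ be a regular solution and put $R=\sup u$. By \eqref{eq:regular}, $\tu$
is a defining function, and the pull-back $\alpha$ of $-\tth$ to $S$ is a
contact form.

By continuity $(d\tth)^n=0$ on all of $\tMC$. So \eqref{eq:regular} says that
$\ker d\tth$ is a field of planes on which $d\tu$ and $\tth$ are linearly
independent. Let $X,Y$ be the sections of $\ker d\tth$ with
\[
 \tth(X)=-1,\quad d\tu(X)=0,\qquad \tth(Y)=0,\quad d\tu(Y)=1 .
\]
Then $X$ is tangent to $S$, where it is the Reeb field of $\alpha$. Denote its
flow on $S$ by $\nu_s$. Off $S$ the kernel is $J$-invariant, because $dd^cu$
has type $(1,1)$, and $d^cu=-du\circ J$ gives $Y=JX$. By continuity,
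\begin{equation}\label{eq:JX}
 \beta_*Y=J\beta_*X\quad\text{at every point of }\tMC .
\end{equation}
By Cartan's formula the flow of $X$ preserves $\tu$ and $\tth$, so it preserves
$Y$. Thus $X$ and $Y$ commute.

The function $\tu$ has no critical points, so it does not attain the value $R$,
and $\tu:\tMC\to[0,R)$ is proper. Since $Y\tu=1$, the flow of $Y$ defines a
diffeomorphism $\mu:S\times[0,R)\to\tMC$ with $\tu(\mu(\xi,r))=r$. Set
\begin{equation}\label{eq:phi}
 \phi(\xi,\zeta)=\beta\bigl(\mu(\nu_s\xi,r)\bigr),
 \qquad \xi\in S,\quad \zeta=s+ir,\quad 0\le r<R .
\end{equation}
This map is smooth, with $\partial_s\phi=\beta_*X$ and
$\partial_r\phi=\beta_*Y$. By \eqref{eq:JX} it is holomorphic in $\zeta$. Its
restriction to $r>0$ is a submersion onto $\MC\setminus M$, and the maps
$\phi(\xi,\cdot)$ parameterize the leaves of the \MA\ foliation, because $X$
and $Y$ commute and span $\ker d\tth$.

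\begin{proposition}\label{prop:real}
The singular set of a regular solution is totally real of dimension $n$; that
is, $T\MC|_M=TM\oplus J(TM)$.
\end{proposition}

\begin{proof}
At a point $\xi\in S$ the field $X$ is tangent to $S$, so $\beta_*X\in TM$. The
field $Y$ points into $\tMC$, so the class of $\beta_*Y$ in $Q$ is a positive
multiple of $\xi$. By \eqref{eq:JX}, the map $TM\to Q$ induced by $J$ is
therefore onto. Its kernel $H=TM\cap J(TM)$ is then a vector bundle over each
component of $M$, and we must show that $H=0$.

Suppose that $H\neq0$ over a component $M_0$. Let $\psi$ be a smooth strictly
plurisubharmonic function on $\MC$, and let $p$ be a point where $\psi|_{M_0}$
is largest. Extend a local section of $H$ that is nonzero at $p$ to a vector
field $a$ on $\MC$, and put $w=J[a,Ja]_p$. Both $a$ and $Ja$ are tangent to
$M$, so $a^2\psi\le0$ and $(Ja)^2\psi\le0$ at $p$. By \eqref{eq:levi},
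$d\psi(w)>0$. Since $d\psi$ vanishes on $T_pM$, it follows that $w\notin T_pM$.
Now approach the point $\xi=-w/N(-w)$ of $S$. Lemma~\ref{lem:limits}(iii) and
Euler's identity $N'_\xi(\xi)=1$ give
\[
 dd^cu(a,Ja)\to N'_\xi(w)=-N(-w)<0,
\]
which contradicts the plurisubharmonicity of $u$.
\end{proof}

\section{The induced Finsler metric}\label{sec:finsler}

\subsection{Background on Finsler metrics}
Let $F$ be a smooth positive function on the nonzero tangent vectors of $M$,
positively homogeneous of degree one. Write $F'_v$ and $F''_v$ for its
derivatives along the fiber, so that $F'_v(v)=F(v)$ and $F''_v(v,\cdot)=0$. It
is a \emph{Finsler metric} if its unit spheres are strongly convex, that is, if
$F''_v$ is positive definite on $\ker F'_v$ for all $v\neq0$. We do not require
$F(-v)=F(v)$. Let $\pi:SM\to M$ be the bundle $\{F=1\}$. The \emph{Hilbert
form} on $SM$ is
\[
 \alpha_F(\eta)=F'_v(\pi_*\eta)\quad(\eta\in T_vSM),
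 \qquad\text{or locally}\qquad \alpha_F=\sum F_{v^j}\,dx^j .
\]
The following lemma is classical; we include the proof for completeness.

\begin{lemma}\label{lem:hilbert}
Suppose that $F''_v\ge0$ for all $v\ne0$. Then $F$ is a Finsler metric if and
only if $\alpha_F$ is a contact form. In that case the Reeb flow of $\alpha_F$
is the geodesic flow.
\end{lemma}

\begin{proof}
The vertical tangent vectors of $SM$ at $v$ are the vectors $w\in\ker F'_v$,
and they satisfy
\begin{equation}\label{eq:vertical}
 \alpha_F(w)=0,\qquad d\alpha_F(w,\eta)=F''_v(w,\pi_*\eta).
\end{equation}
If $\alpha_F$ is a contact form and $w\ne0$, then $F''_v(w,\cdot)\neq0$, and so
$F''_v(w,w)>0$.

Conversely, let $F$ be a Finsler metric and let $\eta\in\ker d\alpha_F$. By
\eqref{eq:vertical}, $\pi_*\eta$ is a multiple of $v$, namely
$\alpha_F(\eta)v$. If $\alpha_F(\eta)=0$, then $\eta$ is vertical, and
\eqref{eq:vertical} forces $\eta=0$. So $\alpha_F$ is a contact form, and its
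Reeb vector $\eta$ has $\pi_*\eta=v$. Differentiating $\sum v^jF_{v^j}=F$ gives
$\sum v^j\,dF_{v^j}=\sum F_{x^j}dx^j$, whence
\[
 0=d\alpha_F(\eta,\cdot)=\sum\bigl(\eta F_{v^j}-F_{x^j}\bigr)\,dx^j .
\]
These are the Euler-Lagrange equations of the length functional.
\end{proof}

\subsection{The metric determined by $u$}
Suppose that $M$ is totally real of dimension $n$ and that $\tu$ is a defining
function. The limit \eqref{eq:F} is then $F(v)=N(Jv)$, and $v\mapsto Jv$
identifies $SM$ with $S$. For $b,c\in T_pM$ we have $N(b+Jc)=F(c)$. So if
$a=b+Jc$ at $p$, Lemma~\ref{lem:limits}(ii) says that
\begin{equation}\label{eq:hessian}
 u\,dd^cu(a,Ja)\to F''_v(b,b)+F''_v(c,c)
\end{equation}
as we approach a point $v\in SM$ over $p$.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
By Proposition~\ref{prop:real}, the preceding paragraph applies to a regular
solution. Since $u$ is plurisubharmonic, \eqref{eq:hessian} shows that
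$F''_v\ge0$. In the interior of $\tMC$ we have
$-\tth(\eta)=du(J\beta_*\eta)$. Passing to the boundary by
Lemma~\ref{lem:limits}(i), we get
\[
 \alpha(\eta)=N'_{Jv}(J\pi_*\eta)=F'_v(\pi_*\eta)=\alpha_F(\eta),
 \qquad \eta\in T_vSM .
\]
Thus $\alpha_F$ is a contact form. By Lemma~\ref{lem:hilbert}, $F$ is a Finsler
metric and $\nu_s$ is its geodesic flow. The boundary curve
$\phi(v,s)=\pi(\nu_sv)$ of the leaf \eqref{eq:phi} is therefore the geodesic
with initial velocity $v$.
\end{proof}

\section{Existence and uniqueness of regular models}\label{sec:models}

Let $U\subset SM$ be open, and let $D$ be either a half-disc
$\{|\zeta|<\epsilon,\ \Im\zeta\ge0\}$ or a strip $\{0\le\Im\zeta<R\}$. We say
that a smooth complex differential form on $U\times D$ is \emph{holomorphic in
$\zeta$} if, in local coordinates $\xi^k$ on $U$, it involves only the $d\xi^k$
and $d\zeta$, and its coefficients are holomorphic in $\zeta$ for $\Im\zeta>0$.
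This class of forms contains all forms pulled back from $U$, and it is closed
under sums, wedge products and $d$.

\begin{lemma}\label{lem:continuation}
A form that is holomorphic in $\zeta$ vanishes if its pull-back to
$U\times(D\cap\R)$ vanishes.
\end{lemma}

\begin{proof}
The forms $d\xi^k,d\zeta$ pull back to the coframe $d\xi^k,ds$. Hence every
coefficient vanishes for real $\zeta$. By Schwarz reflection and the identity
theorem, it vanishes for all $\zeta\in D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Let $\MC$ be a complexification of the compact real analytic manifold $M$. Thus
$M$ is covered by holomorphic charts $z=x+iy$ of $\MC$ in which $M=\{y=0\}$ and
$x$ is an analytic chart of $M$. The geodesic flow $\nu_s$ of $F$ is real
analytic. So, for $v$ near a given point of $SM$ and small $s$, the position
and momentum
\[
 Z^j(v,s)=x^j(\pi\nu_sv),\qquad P_j(v,s)=F_{v^j}(\nu_sv)
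\]
are given by convergent power series, in which we may replace $s$ by a small
complex number $\zeta$. By compactness and the identity theorem, the $Z^j$ are
the coordinates of a single real analytic map
$\phi:SM\times\{|\zeta|<\epsilon\}\to\MC$ that is holomorphic in $\zeta$.

\smallskip
\emph{The function $u$.} We have $\Im Z(v,ir)=r\,w(v,r)$, where $w$ is analytic
and $w(v,0)=v\neq0$. For small $r\ge0$, the map $(v,r)\mapsto\phi(v,ir)$
therefore lifts to an analytic map $\mu$ into $\tMC$, given by
\[
 (x,\omega,\rho)=\bigl(\Re Z,\ w/|w|,\ r|w|\bigr).
\]
At $r=0$ this is a diffeomorphism of $SM$ onto $S$, and
$\partial\rho/\partial r>0$. By the inverse function theorem and compactness,
$\mu$ maps $SM\times[0,R)$ diffeomorphically onto a neighborhood of $S$ when
$R$ is small. Shrink $\MC$ to the corresponding neighborhood of $M$, identify
$\tMC$ with $SM\times[0,R)$, and define
\[
 u(\phi(v,ir))=r .
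\]
Then $u$ is continuous, its zero set is $M$, the sets $\{u\le c\}$ with $c<R$
are compact, and $\tu=r$ is an analytic defining function. The curve
$r\mapsto\phi(v,ir)$ has initial velocity $Jv$, so $N(Jv)=1$ for $v\in SM$.
Hence \eqref{eq:F} holds.

\smallskip
\emph{The equation and regularity.} By Lemma~\ref{lem:hilbert}, $\nu_s$ is the
Reeb flow of $\alpha_F$. So the map $(v,s)\mapsto\nu_sv$ pulls $\alpha_F$ back
to $\alpha_F+ds$. In coordinates this says that
\[
 \sum P_j\,dZ^j=\alpha_F+d\zeta
\]
for real $\zeta$. By Lemma~\ref{lem:continuation} the identity persists for
$\Im\zeta>0$. Restrict it to $\zeta=ir$, where the $Z^j$ become the holomorphic
coordinates $z^j$ of $\MC$. We see that $\alpha_F+i\,du$ is a form of type
$(1,0)$ on $\MC\setminus M$. This means that $\alpha_F=du\circ J$, or
\begin{equation}\label{eq:key}
 d^cu=-\alpha_F .
\end{equation}
Since $\alpha_F$ is pulled back from a manifold of dimension $2n-1$, we get
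$(dd^cu)^n=0$. Moreover $\tth=-\alpha_F$ is smooth on $\tMC$, and
\eqref{eq:regular} holds because $dr\wedge\alpha_F\wedge(d\alpha_F)^{n-1}\neq0$.
In particular $(dd^cu)^{n-1}\ne0$.

\smallskip
\emph{Plurisubharmonicity.} By \eqref{eq:hessian}, $u$ times the Levi form of
$u$ extends continuously to $S$, where it has $n-1$ positive eigenvalues. After
decreasing $R$, the Levi form has $n-1$ positive eigenvalues throughout
$\MC\setminus M$. The remaining one is zero, since $(dd^cu)^n=0$. At points of
$M$ the sub-mean value inequality is trivial, as $u\geq0$ vanishes there. So
$u$ is plurisubharmonic on $\MC$.

\smallskip
\emph{The Stein property.} Let $\psi$ be the squared distance to $M$ in some
Riemannian metric. Along $M$ we have $d\psi=0$, and the Hessian of $\psi$ is
semipositive with kernel $TM$. Since $TM\cap J(TM)=0$, \eqref{eq:levi} shows
that $\psi$ is strictly plurisubharmonic near $M$, hence on $\MC$ if $R$ is
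small enough. Let $\chi$ be a smooth convex function on $[0,R)$ that vanishes
near $0$ and tends to $+\infty$ at $R$. Then $\psi+\chi(u)$ is smooth and
strictly plurisubharmonic, with compact sublevel sets. So $\MC$ is Stein.
\end{proof}

\begin{remark}
In \cite{DK} (we refer to the version of October 16, 2001) the equation
$(dd^cu)^n=0$ is inferred from $dd^cu^2>0$ and the harmonicity of $u$ on the
complexified geodesics. Harmonicity gives one zero on the diagonal of the Levi
matrix, and one still needs the rest of that row to vanish. Equation
\eqref{eq:key} supplies this.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
A biholomorphism $\Phi$ as in the statement carries $M_1$ onto $M_2$, and by
\eqref{eq:F} it restricts to an isometry.

Conversely, let $g:M_1\to M_2$ be an isometry, that is, a diffeomorphism with
$F_2\circ g_*=F_1$. Let $\mu_k$ and $\phi_k$ be the maps of
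Section~\ref{sec:singular} for the two models. The diffeomorphism
$\mu_1(v,r)\mapsto\mu_2(g_*v,r)$ descends to a homeomorphism
$\Phi:\{u_1<R\}\to\{u_2<R\}$. It equals $g$ on $M_1$, is a diffeomorphism off
$M_1$, and satisfies $u_1=u_2\circ\Phi$. Since $g_*$ intertwines the geodesic
flows, \eqref{eq:phi} gives
\[
 \Phi(\phi_1(v,\zeta))=\phi_2(g_*v,\zeta),\qquad 0\le\Im\zeta<R .
\]

Take holomorphic functions $f_1,\dots,f_n$ on $\MC_1$ and $h$ on $\MC_2$. The
$n+1$ functions $f_j\circ\phi_1$ and $h\circ\Phi\circ\phi_1$ are smooth, and
holomorphic in $\zeta$. For real $\zeta$ they are all pulled back by $\phi_1$
from the $n$-dimensional manifold $M_1$, so the wedge product of their
differentials vanishes on $SM_1\times\R$. By Lemma~\ref{lem:continuation} it
vanishes identically. As $\phi_1$ is a submersion for $\Im\zeta>0$, we conclude
that
\[
 df_1\wedge\dots\wedge df_n\wedge d(h\circ\Phi)=0
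 \quad\text{on }\{0<u_1<R\}.
\]
Wherever the $f_j$ are local coordinates, this says that
$\bar\partial(h\circ\Phi)=0$. On a Stein manifold, global holomorphic functions
provide local coordinates at every point. Hence $\Phi$ is holomorphic off
$M_1$.

Near any of its points, $M_1$ lies in a smooth real hypersurface. Choose
holomorphic coordinates there whose complex coordinate lines are all transverse
to this hypersurface. On each such line $\Phi$ is continuous, and holomorphic
off a smooth arc, so it is holomorphic by Morera's theorem. Being continuous
and separately holomorphic, $\Phi$ is holomorphic across $M_1$. The same
argument applies to $\Phi^{-1}$.
\end{proof}

\end{document}
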